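\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\S}{\mathscr{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wc}{\widetilde{C}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\HOM}{\mathscr{H}om}
\newcommand{\END}{\mathscr{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
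\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Singularities of Quot schemes on nodal curves]{Singularities and effective irreducibility of Quot schemes on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a vector bundle $E$ of rank $r$ on an integral projective complex nodal curve $C$, and let $0<k<r$. We prove that, for $d$ above an explicit bound, $\Quot_{C/\C}(E,k,d)$ is integral, Cohen--Macaulay and Du Bois, that its normalization has rational singularities, and that it is Gorenstein exactly when $k=r-1$. For the trivial bundle and $k\leqslant r-2$, we find the exact degree from which the Quot scheme is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integral projective curve $C$ over $\C$ of arithmetic genus $g$, and a vector bundle $E$ on $C$ of rank $r$ and degree $e$. Degrees of coherent sheaves are normalized by $\chi(F)=\deg F+\rk(F)(1-g)$. For $0<k<r$ we write $Q_{k,d}(E)$ for the Quot scheme $\Quot_{C/\C}(E,k,d)$, whose points are the quotients of $E$ of rank $k$ and degree $d$. Its expected dimension is
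\begin{equation}\label{expected}
dr-ke+k(r-k)(1-g)\,.
\end{equation}
When $E$ is trivial, it compactifies the space of maps of degree $d$ from $C$ to a Grassmannian.

Suppose first that $C$ is smooth and $d\gg0$. Then $Q_{k,d}(E)$ is irreducible and generically smooth of dimension \eqref{expected}. This is due to Bertram, Daskalopoulos and Wentworth \cite{BDW96} for the trivial bundle, and to Popa and Roth \cite{PR03} in general. In \cite{GS24}, Gangopadhyay and Sebastian show that it is moreover a normal, locally factorial, local complete intersection.

Less is known for singular curves. Rego \cite{Reg82} treats torsion quotients on curves lying on a smooth surface. For a general bundle $E$, Quot schemes on nodal curves are studied by Bhosle \cite{Bho06} and Goller \cite{Gol19}, and finite Quot schemes on curves with an ADE singularity by Debnath \cite{Deb26}. The closest earlier work is that of Rasul \cite{Ras24}. It proves that if $C$ is nodal with $n<g$ nodes, then for every $E$ and all $d\gg0$ the scheme $Q_{k,d}(E)$ is irreducible and generically smooth of dimension \eqref{expected}. The bound on $d$ there is not explicit, and reducedness is obtained only on the open set of quotients which are free at the nodes. The nature of the singularities is raised there as a question.

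In this article we make Rasul's theorem effective and answer that question. Let $\pi:\wc\to C$ be the normalization. Put $\mu=e/r$, $\mu_+=\mu_{\max}(\pi^*E)$, $\mu_-=\mu_{\min}(\pi^*E)$, and
\begin{equation}\label{d0}
d_0(E,k):=k\mu_++(r-k)(\mu-\mu_-)+rg-1\,.
\end{equation}

\begin{theorem}[Theorem \ref{theorem main}]\label{intro main}
Let $C$ be an integral projective curve whose singularities are $n\geqslant1$ nodes, and let $d>d_0(E,k)$.
\begin{enumerate}[\rm(1)]
\item $Q_{k,d}(E)$ is integral and Cohen--Macaulay of dimension \eqref{expected}.
\item $Q_{k,d}(E)$ has Du Bois singularities; in particular it is seminormal. It is not normal, and its normalization has rational singularities.
\item If $k=r-1$, then $Q_{k,d}(E)$ is a local complete intersection. If $k<r-1$, it is not Gorenstein.
\end{enumerate}
\end{theorem}

Rational nodal curves are allowed. If $\pi^*E$ is semistable, the hypothesis reads $d>k\mu+rg-1$, whatever the number of nodes. Part (3) shows that the complete intersection theorem of \cite{GS24} fails on nodal curves as soon as the kernels have rank at least two.

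For the trivial bundle we obtain the optimal bound for irreducibility. It turns out to depend only on $g$, $r$ and $k$.

\begin{theorem}[Theorem \ref{theorem trivial} and Proposition \ref{proposition sharp}]\label{intro trivial}
Let $C$ be as in Theorem \ref{intro main}, and put
$$d_1:=r+\max\{k,r-k\}(g-1)\,.$$
Statements {\rm(1)} and {\rm(3)} hold for $Q_{k,d}(\O_C^{\oplus r})$ whenever $d\geqslant d_1$. If $k\leqslant r-2$, then $Q_{k,d_1-1}(\O_C^{\oplus r})$ is reducible.
\end{theorem}

For the trivial bundle, Theorem \ref{intro main} requires $d\geqslant rg$. So for $k\leqslant r-2$ this bound is optimal when $g=1$, and is less than twice the optimal one in every genus.

We outline the proof. Sending a quotient to its kernel $S$ defines a morphism from the Quot scheme to the stack $\M$ of torsion-free sheaves. The singularities of $\M$ are known: by Faltings \cite{Fal96} they are those of the schemes of pairs of square matrices with $XY=YX=0$, studied in \cite{Str82} and \cite{MT99}. This description was applied to moduli of semistable sheaves in \cite{Sun00}. The morphism to $\M$ is smooth where $\Ext^1(S,E)=0$, and the difficulty lies entirely at the remaining points.
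\begin{enumerate}[(a)]
\item We fix the isomorphism class of $S$ at the singular points of $C$, and count jets of the corresponding locus in the Quot scheme. By Serre duality, jets through the bad points are controlled by certain quotients of $E\otimes\C[t]/(t^m)$.
\item We bound the dimension of the families of such quotients in two ways, uniformly in $m$. The first bound is an analogue for $\C[t]/(t^m)$-modules of \cite[Theorem 4.1]{PR03}. The second follows from it by duality. A weighted mean of the two produces \eqref{d0}.
\item Musta\c{t}\u{a}'s criterion \cite{Mus01} now shows that each locus in (a) has rational singularities. Jets have been used in this way for Brill--Noether loci \cite{Zhu15} and for moment maps of quivers \cite{Ver22}.
\item It follows that the Quot scheme is, smooth-locally, flat over Faltings' model, with a central fibre having rational singularities. A theorem of Elkik \cite{Elk78} then carries the structure of the model over to the Quot scheme.
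\end{enumerate}
For Theorem \ref{intro trivial}, step (b) is replaced by estimates modelled on the theorems of Clifford and Martens.

Two questions remain open. We do not determine the optimal bound for an arbitrary bundle $E$. For the trivial bundle, we do not know whether the Du Bois property holds in the range $d_1\leqslant d<rg$.

Section \ref{section prelim} collects the facts we need about torsion-free sheaves and their deformations. Section \ref{section dimension} contains step (b), and section \ref{section jets} contains steps (a) and (c). We prove Theorem \ref{intro main} in section \ref{section main} and Theorem \ref{intro trivial} in section \ref{section trivial}.

\section{Preliminaries}\label{section prelim}

Throughout, $C$ is an integral projective Gorenstein curve over $\C$ of arithmetic genus $g\geqslant1$, with dualizing line bundle $\omega$. We call $C$ nodal if its singularities are $n\geqslant 1$ nodes $x_1,\dots,x_n$. We write
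$$s:=r-k\,,\qquad Q:=Q_{k,d}(E)\,,\qquad \chi_0:=dr-ke+rs(1-g)\,.$$
Points are closed points unless called generic, and $\hom$ denotes the dimension of $\Hom$.

For a torsion-free sheaf $I$, put $\wt I=\pi^*I/\text{torsion}$ and $I^D=\HOM(I,\omega)$. The functor $I\mapsto I^D$ is an exact duality on torsion-free sheaves, and $H^i(I^D)=H^{1-i}(I)^\vee$. Serre duality also gives
\begin{equation}\label{duality}
\begin{gathered}
\Ext^1(I,E)^\vee=\Hom(E,I\otimes\omega)\,,\\
\hom(I,E)-\hom(E,I\otimes\omega)=-\chi(E^\vee\otimes I\otimes\omega)\,.
\end{gathered}
\end{equation}
If $I$ has rank $s$ and degree $e-d$, the last number is $\chi_0$.

If $C$ is nodal and $I$ has rank $a$, then $I_{x_i}\cong\O_{C,x_i}^{\oplus a-c_i}\oplus\mathfrak m_{x_i}^{\oplus c_i}$ for some $0\leqslant c_i\leqslant a$, by \cite[Part 8, Proposition 2]{Ses82}. We call $(c_1,\dots,c_n)$ the \emph{type} of $I$. Recall that $\mathfrak m_{x_i}\cong(\pi_*\O_{\wc})_{x_i}$.

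\begin{lemma}\label{lemma chi}
Let $I$ and $W$ be torsion-free sheaves of ranks $a$ and $w$. Then $\deg\wt I\leqslant\deg I$ and
$$\chi(\HOM(I,W))\leqslant a\chi(W)-w\deg\wt I\,.$$
If $C$ is nodal and $I$, $W$ have types $(c_i)$, $(b_i)$, then
$$\chi(\HOM(I,W))=a\chi(W)-w\deg I+\textstyle\sum b_ic_i\,.$$
\end{lemma}
\begin{proof}
At a singular point $x$, a general $a$-tuple of elements of $I_x$ is a basis of $\wt I$ at every point above $x$. Hence there is a locally free subsheaf $I_0\subset I$ with $\pi^*I_0=\wt I$. It has degree $\deg\wt I$, and $\HOM(I,W)$ is a subsheaf of finite colength in $I_0^\vee\otimes W$. This gives both inequalities. The last formula is \cite[Lemma 2.5(B)]{Bho06}.
\end{proof}

Let $\M$ be the stack of torsion-free sheaves on $C$ of rank $s$ and degree $e-d$. A \emph{family} is a morphism $P\to\M$ from a scheme of finite type, that is, a $P$-flat sheaf $\S$ on $C\times P$ with fibres $\S_p$ in $\M$. It is a \emph{chart} if $P\to\M$ is smooth and $P$ is equidimensional.

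Taking kernels defines a morphism $Q\to\M$. The scheme $Q_P:=Q\times_\M P$ parametrizes pairs $(p,\varphi)$, where $\varphi:\S_p\to E$ is injective. We denote by $Q^\circ\subset Q$ and $Q_P^\circ\subset Q_P$ the open sets where the kernel $S$ satisfies $\Ext^1(S,E)=0$.

\begin{lemma}\label{lemma equations}
Locally on $P$, the scheme $Q_P$ is open in the zero scheme of $\ell$ functions on $P\times\A^{\chi_0+\ell}$, for some $\ell$. Moreover, $Q_P^\circ$ is open in a vector bundle of rank $\chi_0$ over an open subset of $P$.
\end{lemma}
\begin{proof}
Locally on $P$, the cohomology of $E^\vee\otimes\S\otimes\omega$ is computed, after any base change, by a complex $\O_P^{\oplus\ell}\to\O_P^{\oplus\chi_0+\ell}$. By relative duality, the kernel of its transpose represents the functor of homomorphisms $\S\to E$. The cokernel of the transpose at $p$ is $\Ext^1(\S_p,E)$. Injectivity on fibres is an open condition.
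\end{proof}

\begin{definition}\label{definition equisingular}
A family over a smooth connected scheme $P$ is \emph{equisingular} if the following hold for every $p\in P$.
\begin{enumerate}[(i)]
\item For every local Artin algebra $\Lambda$ and every morphism $\Spec\Lambda\to P$ with image $p$, the pullback of $\S$ is, locally on $C$, isomorphic to the trivial deformation $\S_p\otimes\Lambda$.
\item The Kodaira--Spencer map $T_pP\to H^1(\END\,\S_p)$ is surjective.
\end{enumerate}
\end{definition}

Let $\Delta$ be the divisor on $\wc$ defined by the conductor. Since $C$ is Gorenstein, $\deg\Delta=2(g-\wt g)$, where $\wt g$ is the genus of $\wc$.

\begin{lemma}\label{lemma existence}
Every sheaf $S$ in $\M$ belongs to an equisingular family.
\end{lemma}
\begin{proof}
We have $\pi_*(\wt S(-\Delta))\subset S\subset\pi_*\wt S$. A trivialization of $\wt S|_\Delta$ identifies $S/\pi_*(\wt S(-\Delta))$ with a subspace $L\subset H^0(\O_\Delta)^{\oplus s}$. The stack of vector bundles $V$ on $\wc$ trivialized along $\Delta$ is smooth, with tangent space $H^1((\END\,V)(-\Delta))$. Let $P$ be a connected scheme of finite type, smooth over this stack, whose image contains $\wt S$. Let $\S$ consist of the sections of the universal bundle whose restriction to $\Delta$ lies in $L\otimes\O_P$.

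Condition (i) holds because a trivialization along $\Delta$ extends to a neighbourhood of $\Delta$. Condition (ii) holds because the inclusion $\pi_*((\END\,V)(-\Delta))\subset\END\,\S_p$ has finite colength, and so is surjective on $H^1$.
\end{proof}

We turn to the local structure of $\M$ for a nodal curve. Let $Z_b$ be the scheme of pairs of $b\times b$ matrices $(X,Y)$ with $XY=YX=0$. For $i+j\leqslant b$, let $Z_b(i,j)$ be the reduced subscheme where $\rk X\leqslant i$ and $\rk Y\leqslant j$. For $\bb=(b_1,\dots,b_n)$ put $Z_\bb=Z_{b_1}\times\dots\times Z_{b_n}$. A product of subschemes of the form $Z_b(i,j)$, one in each factor, is called a \emph{rank variety}. An intersection of rank varieties is, as a set, a rank variety. Unions of rank varieties are given the reduced structure.

Parts (1)--(3) of the next lemma are known; see \cite{Str82} and \cite{MT99}. We include the argument for the form we need.

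\begin{lemma}\label{lemma model}
\begin{enumerate}[\rm(1)]
\item Rank varieties are irreducible and have rational singularities.
\item The scheme $Z_\bb$ is reduced, and so is the scheme-theoretic intersection of two unions of rank varieties.
\item $Z_\bb$ is Cohen--Macaulay of pure dimension $\sum b_i^2$. It has $\prod(b_i+1)$ irreducible components, all of them rank varieties.
\item If all $b_i\leqslant1$, then $Z_\bb$ is a complete intersection. Otherwise it is not Gorenstein at the origin.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Recording the flags $\operatorname{im}Y\subset\ker X$ and $\operatorname{im}X\subset\ker Y$ exhibits $Z_b(i,j)$ as the birational image of a completely reducible homogeneous vector bundle on a product of two flag varieties. Such an image has rational singularities by Kempf's theorem \cite{Kem76}. We also get $\dim Z_b(i,j)=(i+j)(2b-i-j)$.

(2) By the decomposition of traceless mixed tensors \cite[Section 1]{Koi89}, the $GL_b\times GL_b$-module $\C[Z_b]$ is a direct sum of pairwise non-isomorphic irreducibles, indexed by the pairs of partitions $(\lambda,\nu)$ with at most $b$ parts in total. The summand $(\lambda,\nu)$ is generated by a product of upper left minors of $X$ and lower right minors of $Y$, whose sizes are the column lengths of $\lambda$ and of $\nu$. It is nonzero on $Z_b(i,j)$ exactly when $\lambda$ has at most $i$ parts and $\nu$ has at most $j$ parts.

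So $\C[Z_\bb]$ is multiplicity free, and every invariant ideal is a sum of irreducible summands. To each summand is attached a rank variety $Z'$, such that the summand vanishes on a union $A$ of rank varieties if and only if $Z'\not\subset A$. Hence the nilradical is zero, and the ideals of two unions $A$, $A'$ add up to the ideal of the set $A\cap A'$.

(3) It is enough to treat $Z_b$. Its components are the $Z_b(i,b-i)$, $0\leqslant i\leqslant b$. For $i>0$, this component meets the union of the preceding ones in $Z_b(i-1,b-i)$, which is Cohen--Macaulay of codimension one. The Mayer--Vietoris sequence shows inductively that these unions are Cohen--Macaulay.

(4) The first claim is clear. Form the $2\times4$ matrix whose rows list the entries of $X$ and of the adjugate of $Y$. The ideal of $Z_2$ is generated by its $2\times2$ minors and by $\operatorname{tr}(XY)$. So $Z_2$ is a Cartier divisor in the cone over the Segre variety $\mathbb P^1\times\mathbb P^3$, and that cone is not Gorenstein at its vertex. For $b\geqslant2$, row and column operations show that near a point with $\rk X=b-2$ and $Y=0$, the scheme $Z_b$ is the product of $(Z_2,0)$ with a smooth germ. The non-Gorenstein locus of $Z_b$ is thus a non-empty closed cone, and it contains the origin.
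\end{proof}

Let $C$ be nodal, let $P$ be a chart, and let $\S_p$ have type $\bb$. Write $\widehat\O_{C,x_i}=\C[[u,v]]/(uv)$. Faltings \cite{Fal96} shows that there is an isomorphism
\begin{equation}\label{faltings}
\widehat\O_{P,p}\cong\widehat\O_{Z_\bb\times\A^N,\,0}
\end{equation}
for some $N$, under which the completed stalk of $\S$ at $(x_i,p)$ is the direct sum of a free module and the cokernel of
$\left(\begin{smallmatrix}u&X_i\\Y_i&v\end{smallmatrix}\right)$.
This holds in every rank and degree. In particular, vector bundles are dense in $\M$.

\begin{proposition}\label{proposition charts}
Let $C$ be nodal, let $P$ be a chart, and let $P_\bb\subset P$ be the locus of sheaves of type $\bb$, with its reduced structure.
\begin{enumerate}[\rm(1)]
\item $P_\bb$ is smooth of codimension $\sum b_i^2$, and its connected components are equisingular families.
\item After replacing $P$ by an \'etale neighbourhood of a given point $p\in P_\bb$, there is a smooth morphism $\rho:P\to Z_\bb$ with $\rho^{-1}(0)=P_\bb$.
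\end{enumerate}
\end{proposition}
\begin{proof}
(1) In the coordinates \eqref{faltings}, the restriction of $\S$ to $\{x_i\}\times P$ is presented by $X_i\oplus Y_i$, up to a free summand. So $P_\bb$ is given by $X_i=Y_i=0$ for all $i$. It is smooth of the stated codimension, and the completed stalks of $\S$ are constant along it. Finite modules over a Noetherian local ring are isomorphic if their completions are, so (i) of Definition \ref{definition equisingular} holds. As $P$ is a chart, every class in $H^1(\END\,\S_p)$ comes from a tangent vector to $P$. Along this vector the restriction of $\S$ to $x_i$ is flat, so $X_i$ and $Y_i$ vanish on it. This proves (ii).

(2) By \eqref{faltings} and \cite[Corollary 2.6]{Art69}, we may assume that $P$ is \'etale over $Z_\bb\times\A^N$, with $p$ mapping to $0$. Let $\rho$ be the projection. Shrink $P$ so that every type $\bb'$ occurring on it has $b_i'\leqslant b_i$ for all $i$. At a point of type $\bb'$, the embedding dimension of $P$ exceeds its dimension by $\sum b_i'^2$. On $Z_\bb$, this excess is $\sum b_i^2$ at the origin and smaller elsewhere. So the reduced schemes $\rho^{-1}(0)$ and $P_\bb$ coincide.
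\end{proof}

\section{Dimensions of some families of quotients}\label{section dimension}

Fix $m\geqslant1$ and put $R=\C[t]/(t^m)$. An \emph{$R$-sheaf} is a coherent sheaf with an endomorphism $t$ such that $t^m=0$. Its rank and degree are those of the underlying sheaf, and $\Hom$ without a subscript ignores $t$. For a sheaf $G$ put $G_R=G\otimes_\C R$. Since $R$ is isomorphic to its $\C$-linear dual as an $R$-module, every $R$-sheaf $I$ satisfies
\begin{equation}\label{adjunction}
\Hom_R(G_R,I)=\Hom(G,I)\,,\qquad \Hom_R(I,G_R)\cong\Hom(I,G)\,.
\end{equation}
An \emph{$R$-quotient} of $G$ is a nonzero torsion-free quotient of $G_R$ by a $t$-stable subsheaf. Sets of $R$-quotients are regarded as subsets of the Quot schemes of $G_R$.

\begin{lemma}\label{lemma smooth bound}
Let $G$ be a vector bundle of rank $r$ on $\wc$. The $R$-quotients of $G$ of rank $a$ and degree $\delta$ form a set of dimension at most
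$$a(r-1)+r(\delta-a\mu_{\min}(G))\,.$$
\end{lemma}
\begin{proof}
Let $T$ be an irreducible locally closed set of such quotients. After shrinking, $T$ is smooth, and the kernels of the powers of $t$ on the universal quotient are subbundles whose formation commutes with base change. Take a point of $T$, given by an $R$-sheaf $I$ and a map $\alpha:G\to I$. Put $I_j=\ker t^j$ and $a_j=\rk(I_j/I_{j-1})$. Let $\mathfrak p\subset\END\,I$ be the bundle of endomorphisms preserving each $I_j$, and let $\mathfrak n$ be the bundle of those sending each $I_j$ into $I_{j-1}$. Consider
$$\partial:\mathfrak p\longrightarrow\mathfrak n\oplus\HOM(G,I)\,,\qquad \xi\longmapsto([\xi,t],\xi\alpha)\,.$$
The image of $\alpha$ generates every fibre of $I$ as an $R$-module. So $\partial$ is injective on fibres, and its cokernel $N$ is a vector bundle.

First order deformations of the data $(I,I_\bullet,t,\alpha)$, with $t$ a section of $\mathfrak n$, are classified by the first hypercohomology group of the complex $\partial$, which is $H^0(N)$. These data determine the quotient, so $\dim T\leqslant h^0(N)$.

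Put $M=\HOM(G,I)$. The bundle $\mathfrak p/\mathfrak n=\bigoplus\END(I_j/I_{j-1})$ has degree zero. Hence
$$\deg N=\deg M\,,\qquad \rk N=ra-\textstyle\sum a_j^2\leqslant a(r-1)\,.$$
At the generic point of $\wc$, the centralizer of $t$ lies in $\mathfrak p$ and has dimension $\sum a_j^2$. Thus $[\mathfrak p,t]=\mathfrak n$ there, and the map $M\to N$ is generically surjective.

Let $N'\subset N$ be the subsheaf generated by global sections, and let $M'\subset M$ be its preimage. Then $M/M'$ embeds in $N/N'$ with torsion cokernel, so $\deg N'\leqslant\deg M'$. As $N'$ contains a trivial subsheaf of full rank,
$$h^0(N)=h^0(N')\leqslant\rk N'+\deg N'\leqslant a(r-1)+\deg M'\,.$$

Let $\mu_1,\dots,\mu_r$ and $\beta_1,\dots,\beta_a$ be the Harder--Narasimhan slopes of $G$ and $I$, repeated according to rank. Tensor products of semistable bundles on $\wc$ are semistable, so the slopes of $M$ are the $\beta_j-\mu_i$. Also $\beta_j\geqslant\mu_{\min}(G)$, because $I$ is a quotient of $G^{\oplus m}$. Therefore
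$$\deg M'\leqslant\sum_{i,j}\max\{\beta_j-\mu_i,0\}\leqslant r\sum_j(\beta_j-\mu_{\min}(G))=r(\delta-a\mu_{\min}(G))\,.\qedhere$$
\end{proof}

\begin{corollary}\label{corollary first bound}
Let $G$ be a vector bundle of rank $r$ on $C$. The $R$-quotients $I$ of $G$ with $\rk I=a$ and $\deg\wt I=\delta$ form a set of dimension at most
$$a(r-1)+r(\delta-a\mu_{\min}(\pi^*G))\,.$$
\end{corollary}
\begin{proof}
The sheaf $\wt I$ is an $R$-quotient of $\pi^*G$. It determines $I$, since a torsion-free quotient is determined by its generic stalk. By generic flatness, $I\mapsto\wt I$ is a morphism on a dense open subset of any variety of such quotients. Now apply Lemma \ref{lemma smooth bound}.
\end{proof}

Let $\T_{a,\delta}$ be the set of $R$-quotients $I$ of $E$, with $\rk I=a$ and $\deg\wt I=\delta$, which admit an $R$-linear injection into $(E\otimes\omega)_R$. For these there is a second bound, independent of $\delta$.

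\begin{proposition}\label{proposition second bound}
We have $\dim\T_{a,\delta}\leqslant a(r-1)+ra(g-1+\mu_+-\mu)$.
\end{proposition}
\begin{proof}
Let $T\subset\T_{a,\delta}$ be irreducible and locally closed. After shrinking $T$, the spaces $\Hom_R(I,(E\otimes\omega)_R)$ form a vector bundle on it. By \eqref{adjunction}, its rank is $\kappa=\hom(I,E\otimes\omega)$. The injective maps $\beta$ form a non-empty open subset $T'$ of this bundle, of dimension $\dim T+\kappa$.

For $(I,\beta)\in T'$, let $J\subset(E\otimes\omega)_R$ be the saturation of $\beta(I)$. Then $J^D$ is an $R$-quotient of $E^\vee$ of rank $a$, and it determines $J$. Shrink $T'$ so that $(I,\beta)\mapsto J^D$ is a morphism and $\epsilon:=\deg\wt{J^D}$ is constant. By Corollary \ref{corollary first bound}, the image of this morphism has dimension at most $a(r-1)+r(\epsilon+a\mu_+)$.

The composite $E_R\to I\to J$ determines the quotient $I$ and the map $\beta$. So the fibre over $J^D$ has dimension at most $\hom(E,J)$. By Serre duality, and because $J/\beta(I)$ is torsion,
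$$\hom(E,J)=\hom(J,E\otimes\omega)-\chi(E\otimes J^D)\leqslant\kappa-\chi(E\otimes J^D)\,.$$
Lemma \ref{lemma chi} gives $\deg J^D\geqslant\epsilon$, so $\chi(E\otimes J^D)\geqslant r\epsilon+ae+ra(1-g)$. Altogether,
$$\dim T+\kappa\leqslant a(r-1)+r(\epsilon+a\mu_+)+\kappa-r\epsilon-ae+ra(g-1)\,,$$
which is the assertion.
\end{proof}

Averaging the bounds of Corollary \ref{corollary first bound} and Proposition \ref{proposition second bound} with weights $s/r$ and $k/r$, we obtain
\begin{equation}\label{mean}
\dim\T_{a,\delta}\leqslant a(r-1)+s(\delta-a\mu_-)+ka(g-1+\mu_+-\mu)\,.
\end{equation}

\section{Quotients whose kernels vary in an equisingular family}\label{section jets}

In this section $P$ is an equisingular family. For a scheme $V$ of finite type, $\J_mV$ denotes the scheme of morphisms $\Spec R\to V$, so that $\J_1V=V$. The scheme $\J_mP$ is smooth of dimension $m\dim P$. A jet $\gamma\in\J_mP$ based at $p$ defines an $R$-sheaf $\S_\gamma$ on $C$, which is an iterated extension of $m$ copies of $\S_p$.

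\begin{lemma}\label{lemma incidence}
Let $I$ be a torsion-free $R$-sheaf. Let $H_I$ be the scheme of pairs $(\gamma,\iota)$, where $\gamma\in\J_mP$ and $\iota:I\to\S_\gamma\otimes\omega$ is $R$-linear and injective. If $\gamma$ is based at $p$, then
$$\dim_{(\gamma,\iota)}H_I\leqslant m\dim P+\chi(\HOM(I,\S_p\otimes\omega))\,.$$
\end{lemma}
\begin{proof}
Put $W=\S_\gamma\otimes\omega$ and $\mathcal H=\HOM_R(I,W)$. A tangent vector to $\J_mP$ at $\gamma$ gives a first order deformation of the $R$-sheaf $W$, which is locally trivial by Definition \ref{definition equisingular}(i). The obstruction to extending $\iota$ to it is the image of the vector under
\begin{equation}\label{obstruction}
T_\gamma\J_mP=\gamma^*T_P\longrightarrow H^1(\END_RW)\xrightarrow{\ \iota^*\ }H^1(\mathcal H)\,.
\end{equation}
When the obstruction vanishes, the extensions form a torsor under $H^0(\mathcal H)$.

The first map in \eqref{obstruction} is $R$-linear. By local triviality and the right exactness of $H^1$, its reduction modulo $t$ is the Kodaira--Spencer map at $p$. So it is surjective by Nakayama's lemma. The generic stalk of $W$ is a free, hence injective, module over $\C(C)[t]/(t^m)$. Thus $\END_RW\to\mathcal H$ is generically surjective, and the second map in \eqref{obstruction} is surjective too. The tangent space of $H_I$ therefore has dimension $m\dim P+\chi(\mathcal H)$.

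To compute $\chi(\mathcal H)$, filter $\mathcal H$ by the subsheaves $\HOM_R(I,t^jW)$. The sheaf $W$ is glued from copies of $(\S_p\otimes\omega)_R$ by automorphisms congruent to the identity modulo $t$, and these act trivially on the graded pieces of the filtration. So $\chi(\mathcal H)$ does not change if we replace $W$ by $(\S_p\otimes\omega)_R$. We conclude by the sheaf version of \eqref{adjunction}.
\end{proof}

Let $B_m\subset\J_mQ_P$ be the set of jets based at points outside $Q_P^\circ$. Let $\Pi_m$ be the constructible set of pairs $(\gamma,\psi)$, where $\gamma$ lies in the image of $\J_mQ_P\to\J_mP$ and $\psi:E\to\S_\gamma\otimes\omega$ is nonzero.

\begin{lemma}\label{lemma dual count}
We have $\dim B_m\leqslant\dim\Pi_m+m\chi_0$.
\end{lemma}
\begin{proof}
Let $\gamma$ be in the image of $B_m$, based at $p$, and put $h=\hom(E,\S_\gamma\otimes\omega)$. We have $\Ext^1(\S_p,E)\neq0$ and $\S_p\cong t^{m-1}\S_\gamma$, so $h>0$ by \eqref{duality}. Hence the fibre of $\Pi_m$ over $\gamma$ has dimension $h$. The fibre of $B_m$ over $\gamma$ is open in $\Hom_R(\S_\gamma,E_R)$, which has dimension $h+m\chi_0$ by \eqref{adjunction} and \eqref{duality}. The lemma follows on stratifying the image of $B_m$ by the value of $h$.
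\end{proof}

Musta\c{t}\u{a}'s criterion \cite[Theorem 0.1]{Mus01} says that a complex variety $V$ which is a local complete intersection has rational singularities if and only if all the schemes $\J_mV$ are irreducible.

\begin{theorem}\label{theorem strata}
Let $d>d_0(E,k)$, and let $P$ be an equisingular family with $Q_P\neq\emptyset$. Then $Q_P^\circ$ is dense in $Q_P$, and $Q_P$ is an integral local complete intersection of dimension $\dim P+\chi_0$ with rational singularities.
\end{theorem}
\begin{proof}
Let $(\gamma,\psi)\in\Pi_m$, and let $I$ be the image of the $R$-linear map $E_R\to\S_\gamma\otimes\omega$ defined by $\psi$. Since $\gamma$ lifts to $Q_P$, the $R$-sheaf $\S_\gamma$ embeds in $E_R$. So $I\in\T_{a,\delta}$ for some $a\geqslant1$ and some $\delta$. The pair $(\gamma,\psi)$ is determined by the quotient $I$ and a point of $H_I$. Lemmas \ref{lemma incidence} and \ref{lemma chi} give
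$$\dim H_I\leqslant m\dim P+a\big(e-d+s(g-1)\big)-s\delta\,.$$
Add this to \eqref{mean}, and use $e-k\mu=s\mu$. The terms in $\delta$ cancel, and the part of $\Pi_m$ with given $(a,\delta)$ has dimension at most
$$m\dim P+a\big(rg-1+k\mu_++s(\mu-\mu_-)-d\big)<m\dim P\,.$$
These parts are constructible and finite in number. By Lemma \ref{lemma dual count},
$$\dim B_m<m(\dim P+\chi_0)\,.$$

By Lemma \ref{lemma equations}, $\J_mQ_P$ is locally defined by $m\ell$ equations in a smooth scheme of dimension $m(\dim P+\chi_0+\ell)$. So none of its components lies in $B_m$. Thus $\J_mQ_P^\circ$ is dense in $\J_mQ_P$. As $Q_P^\circ$ is smooth and irreducible of dimension $\dim P+\chi_0$, every $\J_mQ_P$ is irreducible.

The case $m=1$ shows that $Q_P$ is an irreducible, generically reduced local complete intersection of the stated dimension. It is therefore integral, and Musta\c{t}\u{a}'s criterion applies.
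\end{proof}

\section{Irreducibility and singularities of the Quot scheme}\label{section main}

\begin{lemma}\label{lemma nonempty}
If $d\geqslant k\mu+sg$, and in particular if $d>d_0(E,k)$, then $Q$ has a point whose kernel is the direct image of a vector bundle on $\wc$. If $C$ is nodal, this kernel has type $(s,\dots,s)$.
\end{lemma}
\begin{proof}
By \cite{MS85}, or by the splitting of $\pi^*E$ if $\wt g=0$, there is a subbundle $V\subset\pi^*E$ of rank $s$ with $\mu(\pi^*E/V)-\mu(V)\leqslant\wt g$. Then $\deg V\geqslant s(\mu-\wt g)$. The subsheaf $\pi_*(V(-\Delta))$ of $E$ has degree
$$\deg V-s(g-\wt g)\geqslant s(\mu-g)\geqslant e-d\,.$$
Replacing $V$ by a subsheaf of finite colength makes this degree equal to $e-d$.
\end{proof}

The vector bundles form a smooth irreducible open substack of $\M$ of dimension $s^2(g-1)$; see for instance \cite[Section 3]{Deb26}. We saw that it is dense when $C$ is nodal. By \cite[Theorem 2.5]{Reg82}, it is dense whenever $C$ lies on a smooth surface.

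\begin{lemma}\label{lemma density}
Assume that $Q^\circ$ is non-empty and dense in $Q$.
\begin{enumerate}[\rm(1)]
\item If $C$ is nodal or lies on a smooth surface, then $Q$ is irreducible and generically smooth of dimension \eqref{expected}.
\item If $C$ is nodal, then $Q$ is integral and Cohen--Macaulay. At a point whose kernel has type $\bb$, it is a local complete intersection if all $b_i\leqslant1$, and it is not Gorenstein otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The stack $\M$ is irreducible and generically smooth. By Lemma \ref{lemma equations}, the morphism $Q^\circ\to\M$ is smooth, and its non-empty fibres are irreducible of dimension $\chi_0$. Finally, $\chi_0+s^2(g-1)$ equals \eqref{expected}.

(2) Let $P$ be a chart. The morphism $Q_P\to Q$ is smooth, so it suffices to prove the local statements for $Q_P$, and $Q_P^\circ$ is dense in $Q_P$. By \eqref{faltings} and Lemma \ref{lemma model}, $P$ is reduced and Cohen--Macaulay. Since $Q_P$ has pure dimension $\dim P+\chi_0$, the $\ell$ functions in Lemma \ref{lemma equations} form a regular sequence along it. Hence $Q_P$ is Cohen--Macaulay. It is Gorenstein at $(p,\varphi)$ if and only if $P$ is Gorenstein at $p$, and it is a local complete intersection there if $P$ is one at $p$. It is reduced, because it is Cohen--Macaulay and $Q_P^\circ$ is reduced. Lemma \ref{lemma model}(4) completes the proof.
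\end{proof}

\begin{proposition}\label{proposition irreducible}
If $d>d_0(E,k)$, then $Q^\circ$ is non-empty and dense in $Q$. Hence the conclusions of Lemma \ref{lemma density} hold.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma nonempty}, $Q$ is non-empty. By Lemma \ref{lemma existence}, each point of $Q$ is in the image of $Q_P$ for some equisingular family $P$. By Theorem \ref{theorem strata}, this image lies in the closure of $Q^\circ$.
\end{proof}

We need the following results about schemes of finite type over $\C$.
\begin{enumerate}[(A)]
\item If $f:U\to Z$ is flat, $Z$ has a rational singularity at $f(y)$, and the fibre through $y$ has a rational singularity at $y$, then $U$ has a rational singularity at $y$ \cite[Th\'eor\`eme 5]{Elk78}.
\item Rational singularities are Du Bois \cite{Kov99}.
\item A reduced union of two closed Du Bois subschemes is Du Bois if their scheme-theoretic intersection is reduced and Du Bois \cite[Section 3]{Sch07}.
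\end{enumerate}

\begin{theorem}\label{theorem main}
Let $C$ be nodal and let $d>d_0(E,k)$.
\begin{enumerate}[\rm(1)]
\item $Q_{k,d}(E)$ is integral and Cohen--Macaulay of dimension \eqref{expected}.
\item $Q_{k,d}(E)$ is Du Bois, and its normalization has rational singularities. A point whose kernel has type $\bb$ has exactly $\prod(b_i+1)$ preimages in the normalization. In particular, $Q_{k,d}(E)$ is not normal.
\item If $k=r-1$, then $Q_{k,d}(E)$ is a local complete intersection. If $k<r-1$, it is not Gorenstein.
\end{enumerate}
\end{theorem}
\begin{proof}
Every type of a kernel satisfies $b_i\leqslant s$, and the type $(s,\dots,s)$ occurs by Lemma \ref{lemma nonempty}. So (1) and (3) follow from Proposition \ref{proposition irreducible}, and the last claim in (2) follows from the count of preimages.

Let $q\in Q$ have kernel of type $\bb$. Choose a chart $P$, a point $p$ representing this kernel, and a morphism $\rho:P\to Z_\bb$ as in Proposition \ref{proposition charts}(2). We may assume that $P_\bb$ is connected and that the description in Lemma \ref{lemma equations} holds over all of $P$. Let $y\in Q_P$ lie over $q$ and $p$, and let $f$ be the composite $Q_P\to P\to Z_\bb$.

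The fibre $f^{-1}(0)$ is $Q_{P_\bb}$. By Proposition \ref{proposition charts}(1) and Theorem \ref{theorem strata}, it has rational singularities and dimension $\dim P_\bb+\chi_0$. Now $P\times\A^{\chi_0+\ell}$ is smooth over $Z_\bb$, and the $\ell$ equations of $Q_P$ cut its fibre over $0$ in codimension $\ell$ at $y$. They form a regular sequence on that fibre, so $f$ is flat at $y$ by \cite[Corollary to Theorem 22.5]{Mat86}.

We restrict $f$ to an open neighbourhood $U$ of $y$ on which it is flat. For every rank variety $Z'\subset Z_\bb$, the morphism $f^{-1}(Z')\to Z'$ is flat and has the same fibre over $0$. By Lemma \ref{lemma model}(1) and (A), we may shrink $U$ so that each $f^{-1}(Z')$ has rational singularities. These schemes are then normal and contain $y$. Shrinking once more, we may assume that they are irreducible.

Flat pullback commutes with finite intersections of ideals. So $f^{-1}(A)$ is reduced for every union $A$ of rank varieties. We show that it is Du Bois, by induction on the number of rank varieties in the union. For one rank variety this is (B). Otherwise write $A=A'\cup Z'$. By Lemma \ref{lemma model}(2), the scheme $A'\cap Z'$ is a reduced union of rank varieties, and it needs no more of them than $A'$. By induction $f^{-1}(A')$, $f^{-1}(Z')$ and their intersection are Du Bois, and (C) applies. Taking $A=Z_\bb$ shows that $U$ is Du Bois.

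As $f$ is flat, $f^{-1}(Z')$ dominates $Z'$. So the irreducible components of $U$ are the inverse images of the $\prod(b_i+1)$ components of $Z_\bb$. The normalization of $U$ is their disjoint union. It has rational singularities, and it has $\prod(b_i+1)$ points over $y$.

Finally, $U\to Q$ is smooth. Normalization commutes with smooth base change, and being rational or Du Bois is local in the smooth topology. This proves (2) near $q$.
\end{proof}

\section{The optimal bound for the trivial bundle}\label{section trivial}

In this section $C$ is nodal and $E=\O_C^{\oplus r}$. Note that
$$d_1=\max\{kg+s,\ sg+k\}\,.$$
We use Hopf's lemma in the following form: if $V,W\subset\C(C)$ are nonzero finite dimensional subspaces, then the products $vw$ span a space of dimension at least $\dim V+\dim W-1$.

The first lemma is Clifford's theorem. The proof is Xiao's argument for smooth curves \cite[Theorem 2.1]{BGN97}.

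\begin{lemma}\label{lemma clifford}
If $I$ is torsion-free of rank $a$, with all Harder--Narasimhan slopes in $[0,2g-2]$, then $h^0(I)+h^1(I)\leqslant a(g+1)$.
\end{lemma}
\begin{proof}
We use induction on $a$. The left side is subadditive in exact sequences, so we may assume that $I$ is semistable. If $h^0(I)$ or $h^1(I)$ vanishes, the left side is $|\chi(I)|\leqslant a(g-1)$. Assume that neither vanishes. For $a=1$, apply Hopf's lemma to $H^0(I)\otimes H^0(I^D)\to H^0(\omega)$.

For $a>1$, choose $I'\subset I$ of maximal slope among the nonzero subsheaves of rank less than $a$. By maximality, $I'$ and $I''=I/I'$ are torsion-free and semistable, with $\mu(I')\leqslant\mu(I)\leqslant\mu(I'')$. As $I$ has a section, $\mu(I')\geqslant0$. Let $L$ be the image of a nonzero map $I\to\omega$. The kernel of this map has slope at most $\mu(I')$, so
$$2g-2\geqslant\deg L\geqslant\mu(I)+(a-1)(\mu(I)-\mu(I'))\geqslant\mu(I'')\,.$$
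The induction hypothesis now applies to $I'$ and $I''$.
\end{proof}

\begin{lemma}\label{lemma martens}
Let $T$ be an irreducible locally closed set of quotients $\O_C^{\oplus r}\to I$ of rank $a\geqslant1$, such that each $I$ embeds in $\omega^{\oplus r}$. Assume that the type $(c_i)$ of $I$ and the numbers $h^0=h^0(I)$ and $h^1=h^1(I)$ are constant on $T$. Then $h^0+h^1\leqslant a(g+1)$, $a\leqslant h^0\leqslant ag$, and
$$\dim T\leqslant rh^0+a^2g-a(h^0+h^1)-\textstyle\sum c_i^2\,.$$
\end{lemma}
\begin{proof}
The slopes of $I$ lie in $[0,2g-2]$, so Lemma \ref{lemma clifford} gives the first inequality. The generic stalks $I_\eta$ and $I^D_\eta$ are spanned by global sections. So $h^0,h^1\geqslant a$, and hence $h^0\leqslant ag$.

Give $T$ the reduced structure. The kernel of the Kodaira--Spencer map from its tangent space to $\Ext^1(I,I)$ lies in $\Hom(\O_C^{\oplus r},I)/\End I$. Since the type is constant, Proposition \ref{proposition charts}(1), applied in rank $a$, shows that the image lies in $H^1(\END\,I)$. Since $h^0$ is constant, it lies in the kernel of the cup product map
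$$\theta:H^1(\END\,I)\longrightarrow\Hom(H^0(I),H^1(I))\,.$$
Using Lemma \ref{lemma chi}, we get
$$\dim T\leqslant rh^0-\chi(\END\,I)-\rk\theta=rh^0+a^2(g-1)-\textstyle\sum c_i^2-\rk\theta\,.$$

The transpose of $\theta$ takes values in $H^0((\END\,I)^D)$, which embeds in $I_\eta\otimes_{\C(C)}I^D_\eta$. So $\rk\theta$ is the dimension of the $\C$-span of the tensors $v\otimes w$ in this space, for $v\in H^0(I)$ and $w\in H^0(I^D)$.

Choose bases of $I_\eta$ and $I^D_\eta$ consisting of global sections. Let $V_i\subset\C(C)$ be the space of $i$-th coordinates of those sections of $I$ whose later coordinates vanish. Then $V_i\neq0$ and $\sum\dim V_i=h^0$. Define $W_j$ in the same way for $I^D$. Order the pairs $(i,j)$ lexicographically and take last nonzero coordinates of tensors. Hopf's lemma gives
$$\rk\theta\geqslant\sum_{i,j}(\dim V_i+\dim W_j-1)=a(h^0+h^1-a)\,.$$
This proves the lemma.
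\end{proof}

\begin{theorem}\label{theorem trivial}
If $d\geqslant d_1$, then $Q_{k,d}(\O_C^{\oplus r})$ is integral and Cohen--Macaulay of dimension $dr+k(r-k)(1-g)$. It is a local complete intersection if $k=r-1$, and it is not Gorenstein if $k<r-1$.
\end{theorem}
\begin{proof}
As $d\geqslant sg$, Lemma \ref{lemma nonempty} gives a point of $Q$ with kernel of type $(s,\dots,s)$. By Lemma \ref{lemma density}, it remains to show that $Q_P^\circ$ is dense in $Q_P$ for every chart $P$. Every component of $Q_P$ has dimension at least $\dim P+\chi_0$, by Lemma \ref{lemma equations}. The chart $P$ is the union of the connected components of the loci $P_\bb$, which are equisingular families of dimension $\dim P-\sum b_i^2$. By Lemma \ref{lemma dual count}, it is enough to show that the set $\Pi_1$ of each of these families has dimension less than $\dim P$.

For $(p,\psi)\in\Pi_1$, the image $I$ of $\psi$ has rank $1\leqslant a\leqslant s$ and embeds in $\omega^{\oplus r}$. So the quotients $I$ which occur can be divided into finitely many sets $T$ as in Lemma \ref{lemma martens}. Fix one of them. We have $\chi(\S_p\otimes\omega)=s(g-1)-d$ and $\deg I=h^0-h^1+a(g-1)$. Lemma \ref{lemma incidence} with $m=1$ and Lemma \ref{lemma chi} give
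$$\dim H_I\leqslant\dim P-\textstyle\sum b_i^2-ad-s(h^0-h^1)+\sum b_ic_i\,.$$
We add the bound for $\dim T$, and use $b_ic_i\leqslant b_i^2+c_i^2$ together with the other inequalities of Lemma \ref{lemma martens}:
\begin{align*}
\dim T+\dim H_I-\dim P&\leqslant(k-s)h^0+(s-a)(h^0+h^1)+a^2g-ad\\
&\leqslant(k-s)h^0+a(sg+s-a-d)\\
&\leqslant a(d_1-a-d)<0\,.
\end{align*}
The last line uses $h^0\leqslant ag$ if $k\geqslant s$, and $h^0\geqslant a$ if $k\leqslant s$.
\end{proof}

\begin{proposition}\label{proposition sharp}
Let $s=r-k\geqslant2$. Then $Q_{k,d}(\O_C^{\oplus r})$ is reducible for $d=kg+s-1$ and for $d=sg+k-1$. In particular, it is reducible for $d=d_1-1$.
\end{proposition}
\begin{proof}
In each case we exhibit two disjoint non-empty open sets of exact sequences $0\to S\to\O_C^{\oplus r}\to F\to0$. All divisors below are effective and supported at smooth points. A general such divisor $D$ of degree at least $g$ has $H^1(\O_C(D))=0$.

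Let $d=kg+s-1$, so that $\chi(F)=r-1$. Then the open conditions $H^0(S)=0$ and $H^1(F)=0$ exclude each other. The first holds for $S=\bigoplus_{i=1}^s\O_C(-D_i)$, where the $D_i$ are nonzero and have total degree $d$.

For the second, choose a general point $z$ and general divisors $D_1,\dots,D_k$ of degree $g$. Let $f_i$ be a non-constant section of $\O_C(D_i+z)$. It has a pole at every point of $D_i+z$, because any $g$ of these points are general. Let $F_0\subset\C(C)^{\oplus k}$ be the sheaf generated by $\O_C^{\oplus k}$ and $(f_1,\dots,f_k)$. It is a quotient of $\O_C^{\oplus k+1}$, and it contains $\bigoplus\O_C(D_i)$ with colength one. So $\deg F_0=kg+1$ and $H^1(F_0)=0$. If $D$ has degree $s-2$, then $F=F_0\oplus\O_D$ is a quotient of $\O_C^{\oplus r}$ of degree $d$ with $H^1(F)=0$.

Now let $d=sg+k-1$. If $\Ext^1(S,\O_C)=0$, then $\hom(S,\O_C)=r-1$, and so $\Hom(F,\O_C)\neq0$. Thus the conditions $\Ext^1(S,\O_C)=0$ and $\Hom(F,\O_C)=0$ exclude each other. Both are open, by Serre duality and semicontinuity. The first holds for $S=\bigoplus_{i=1}^s\O_C(-D_i)$, where the $D_i$ are general of degree at least $g$ and have total degree $d$.

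For the second, take a line bundle $L$ of degree $d$. Then $h^0(L)\geqslant(s-1)g+k\geqslant k+1$. Let $F$ be the cokernel of a map $L^{-1}\to\O_C^{\oplus k+1}$ given by linearly independent sections. It is a quotient of $\O_C^{\oplus r}$ of rank $k$ and degree $d$, and $\Hom(F,\O_C)=0$.
\end{proof}

\end{document}
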